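\documentclass[twoside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corollary}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\tm}{\mathsf{t}}
\newcommand{\hX}{\widehat X}
\newcommand{\hT}{\widehat T}
\newcommand{\hB}{\widehat B}

\title{Radon minimal self-joinings without exceptional set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a homeomorphism $T$ of a locally compact Cantor space, preserving an infinite Radon measure, such that for all nonzero integers $k_1,\dots,k_d$, every ergodic Radon measure of $T^{k_1}\times\dots\times T^{k_d}$ is a product of graph measures arising from powers of $T$. Nothing is assumed about the support or the marginals of the measure. The same transformation has a minimal model in which, for positive exponents, the only other ergodic Radon measures are counting measures on orbits that go to infinity.
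\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations}

A probability preserving transformation has Minimal Self-Joinings (MSJ) when its ergodic self-joinings of all orders are products of measures carried by graphs of its powers. The notion is due to Rudolph~\cite{Rudolph}, whose example has this property even for products of different nonzero powers. Chacon's transformation has MSJ by~\cite{DJRS}. In infinite measure, every orbit carries an invariant measure, so the class of measures has to be restricted. A natural choice is the class of Radon measures (those which are finite on compact sets) in a locally compact model. One then asks whether products of graph measures can be the only ergodic ones.

Janvresse, Roy and de la Rue~\cite{ChaconInfinite} showed that this fails for the infinite Chacon transformation of~\cite{AFS}. Its Cartesian powers have additional conservative ergodic Radon measures, with singular marginals, which they called \emph{weird}. Danilenko~\cite{Danilenko} described these measures as quasi-graphs, and showed that they can be the ergodic components of a joining. He also built uncountably many minimal examples with \emph{Radon MSJ}, a property which concerns only the ergodic measures whose marginals are equivalent to the given one. The strongest result we know of is the main theorem of~\cite{nfc}. For the \emph{nearly finite Chacon transformation}, it provides a conull set $X_\infty$ such that every ergodic Radon measure of the $d$-th Cartesian power \emph{which is carried by $X_\infty^d$} is a product of graph measures. That theorem does not describe the measures living outside $X_\infty^d$, and it does not cover products of different powers.

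We construct a new transformation $T$ for which both restrictions disappear. It comes with two topological models $X\subset\hX$. Theorem~\ref{thm:full} states that on $\hX^d$, for all $d\ge1$ and all nonzero integers $k_1,\dots,k_d$, \emph{every} ergodic Radon measure of $T^{k_1}\times\dots\times T^{k_d}$ is a product of graph measures. There is no exceptional set, no condition on the marginals, and no dissipative measure.

Such a model cannot be minimal. Indeed, the Cartesian square of a minimal homeomorphism always has an orbit going to infinity, and the counting measure on this orbit is Radon (Proposition~\ref{prop:unavoidable}). The model $X$ is minimal, and Theorem~\ref{thm:minimal} shows that for positive exponents these counting measures are its only exceptions. We describe them explicitly. The same theorem gives the classification on a conull set for exponents of arbitrary signs. We also prove that $T$ is rationally ergodic, so that it has all the properties used in~\cite{sushis} to study Poisson suspensions.

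The weird measures of~\cite{ChaconInfinite,Danilenko} come from alternating two kinds of stages in the construction. In the first kind, all coordinates lie in the same subcolumn, and their configuration is repeated exactly. In the second, one coordinate lies in the first subcolumn and another in the last, and the configuration is not repeated at all. We break this pattern by letting the spacers of each stage depend on the position at the next stage. Using an extra spacer to obtain invariance under a twisting transformation is the classical argument of~\cite{DJRS}, on which~\cite{ChaconInfinite,nfc} also rely. We carry it out with essential values~\cite{Schmidt} instead of generic points, in the spirit of the work of Aaronson, Nakada, Sarig and Solomyak~\cite{ANSS} and of Sarig~\cite{Sarig} on locally finite measures for skew products. Our extra spacers come one at a time, and this allows a descent on the exponents.

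We prove nothing new about the nearly finite Chacon transformation itself. We also leave open whether some \emph{minimal} homeomorphism has only products of graph measures as nonatomic ergodic Radon measures when exponents of both signs are allowed. On $X$ this fails for $T\times T^{-1}$ (Example~\ref{ex:swap}).

\subsection{Roadmap of the paper}

In Section~\ref{sec:construction} we define the minimal model $X$. Section~\ref{sec:invariant} introduces \emph{lines}, which record how the digits of $d$ points can move simultaneously. It then treats the dissipative measures, states the main results, and isolates the central step, Proposition~\ref{prop:core}. Section~\ref{sec:combinatorics} shows that almost any line contains many steps at which the coordinates see different spacers. Section~\ref{sec:twist} turns these steps into new invariances of the measure. The classification on $X$ is completed in Section~\ref{sec:end}. Section~\ref{sec:full} constructs $\hX$ and proves Theorem~\ref{thm:full}. Rational ergodicity is proved in Section~\ref{sec:rational}, which depends only on Section~\ref{sec:construction}.

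\section{Construction of the transformation}
\label{sec:construction}

\subsection{The spacer words}

Let $\tm(a)\in\{0,1\}$ be the parity of the sum of the binary digits of $a\ge0$. By a theorem of Thue, the Thue--Morse word $\tm(0)\tm(1)\cdots$ contains no cube $uuu$ with $u$ nonempty \cite[Chapter~2]{Lothaire}. For $n\ge1$, set
\[
 m_n:=24\cdot2^n,\qquad R_n:=4m_n+1,\qquad D_n:=\{0,\dots,R_n\}.
\]
Consider the words
\begin{gather*}
 P:=110100,\qquad P':=11010100,\qquad \Theta_n:=\tm(0)\cdots\tm(m_n-1),\\
 M_n^0:=(01)^{m_n/2},\qquad M_n^1:=(10)^{m_n/2},
\end{gather*}
and, for $\beta\in\{0,1\}$,
\[
 W_n^\beta:=P^{m_n/6}\;\Theta_n\;0\;M_n^\beta\;(P')^{m_n/8}.
\]
This word consists of four \emph{zones} of length $m_n$ and a \emph{central letter}. We number its letters from $0$ to $R_n-1$, and think of letter $a$ as lying between the elements $a$ and $a+1$ of $D_n$. For $a\in D_n$, let $\omega_n(a,\beta)$ be the number of $1$'s among the first $a$ letters of $W_n^\beta$. Inspection of the zones gives
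\begin{equation}
\label{eq:balance}
 |\omega_n(a,\beta)-a/2|\le1,\qquad \omega_n(a,1)-\omega_n(a,0)\in\{0,1\}.
\end{equation}
Finally, let $\chi_n(a):=0$ if $a\le2m_n$, and $\chi_n(a):=1$ otherwise.

We call \emph{end words} the bi-infinite periodic words $P^\infty$ and $(P')^\infty$ and their two mirror images.

\begin{lemma}
\label{lemma:words}
\leavevmode
\begin{enumerate}[(i)]
\item In an end word, among any three consecutive blocks of the same length $b\ge2$, one contains both letters. If $b\ge3$, they all do.
\item A factor of length $24$ of an end word occurs in no other end word. Nor does it occur in $M_n^0$, $M_n^1$, $\Theta_n$ or their mirror images.
\item If $1\le s\le m_n/20$, then $\tm(a)\ne\tm(a+s)$ for at least $m_n/10$ integers $a$ with $0\le a<m_n-s$.
\end{enumerate}
\end{lemma}

\begin{proof}
No end word contains $000$ or $111$. The words $P^\infty$ and $(P')^\infty$ contain $0011$ but not $1100$, and the opposite holds for their mirror images. So no end word contains $001100$ or $110011$, which proves (i).

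The word $10101$ occurs in $(P')^\infty$ but not in $P^\infty$. Hence the occurrences of $0011$ and $10101$ in a factor of length $24$ identify the end word. Such a factor also contains $11$ and a cube. This proves (ii).

For (iii), write $s=2^js'$ with $s'$ odd. Then $\tm(a)\ne\tm(a+s)$ if and only if $\tm(A)\ne\tm(A+s')$, where $A=\lfloor a/2^j\rfloor$. A factor of length $6$ of the Thue--Morse word is not a cube, so it contains two equal consecutive letters. These start at an odd position, since $\tm(2A)\ne\tm(2A+1)$. Thus the factor cannot occur at two positions of different parities, and among any six consecutive values of $A$ one satisfies $\tm(A)\ne\tm(A+s')$. We obtain at least $(m_n-s)/6-2^j\ge m_n/10$ values of $a$.
\end{proof}

\subsection{Construction on a set of sequences}

Define inductively
\[
 H_n:=\sum_{j<n}R_j(Q_j+1),\qquad Q_n:=10n(H_n+1),\qquad N_n:=\prod_{j<n}|D_j|.
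\]
The sequence $(Q_n-H_n)$ is increasing, and $Q_n-H_n\ge\frac9{10}Q_n$. Since $\frac12|D_n|Q_n\le H_{n+1}+1\le2|D_n|Q_n$, we have
\begin{equation}
\label{eq:growth}
 \frac{H_n}{Q_n}\to0,\qquad \frac{Q_n}{N_n}\to\infty,\qquad \log\frac{Q_n}{N_n}=O(n\log n),\qquad \log Q_n\sim\frac{\log2}{2}\,n^2.
\end{equation}

Let $K:=\prod_{n\ge1}D_n$. For $c\in K$ we call $c_n$ the \emph{digit at stage $n$}, and we set
\[
 \Phi_n(c):=Q_nc_n+\omega_n\bigl(c_n,\chi_{n+1}(c_{n+1})\bigr).
\]
If $c,c'\in K$ are \emph{tail equivalent}, that is, differ at finitely many stages, let
\[
 \phi(c,c'):=\sum_{n\ge1}\bigl(\Phi_n(c')-\Phi_n(c)\bigr).
\]
The sum is finite, and $\phi(c,c')+\phi(c',c'')=\phi(c,c'')$.

\begin{lemma}
\label{lemma:cocycle}
Let $c,c'\in K$ be tail equivalent.
\begin{enumerate}[(a)]
\item If $c'$ is obtained by adding $1$ to $c_n$, then $\phi(c,c')=Q_n+\delta$ with $\delta\in\{0,1\}$. If $c_n\ne2m_n$, then $\delta$ is letter number $c_n$ of $W_n^{\chi_{n+1}(c_{n+1})}$. If $c_n=2m_n$, then $\delta$ depends only on $c_{n-1}$.
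\item If $c$ and $c'$ differ only at stage $n$, then $|\phi(c,c')-(Q_n+\frac12)(c'_n-c_n)|\le3$.
\item If they agree at all stages $\ge n$, then $|\phi(c,c')|\le H_n$. If $n$ is the last stage at which they differ, then $\phi(c,c')$ has the sign of $c'_n-c_n$, and $|\phi(c,c')|\ge Q_n-H_n$.
\item If they agree at all stages $>n$, then
\[
 \Bigl|\phi(c,c')-\sum_{j\le n}(Q_j+\tfrac12)(c'_j-c_j)\Bigr|\le2n.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Only $\Phi_n$ and $\Phi_{n-1}$ involve $c_n$. Adding $1$ to $c_n$ can change $\Phi_{n-1}$ only when $c_n=2m_n$. The change is then $0$ or $1$ by~\eqref{eq:balance}, while the central letter is $0$. This gives (a). We get (c) from (a) by changing the digits one unit at a time. Points (b) and (d) follow from~\eqref{eq:balance}.
\end{proof}

Let $X$ be the quotient of $K\times\ZZ$ by the identifications
\[
 \bigl(c,\,t+\phi(c,c')\bigr)\sim(c',t),
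\]
and let $T$ be induced by $(c,t)\mapsto(c,t+1)$. By (c), we can identify $K$ with the image of $K\times\{0\}$. For $c,c'\in K$, we then have $T^tc=c'$ if and only if $c$ and $c'$ are tail equivalent and $t=\phi(c,c')$. Informally, stage $n$ places $R_n+1$ copies of the previous structure, at successive distances $Q_n$ or $Q_n+1$ prescribed by one of the two words $W_n^\beta$. Which word is used depends on the position at stage $n+1$.

\begin{prop}
\label{prop:X}
The space $X$ is a locally compact Cantor space in which $K$ is compact and open, and $T$ is an aperiodic minimal homeomorphism. There is a unique $T$-invariant Radon measure $\mu$ with $\mu(K)=1$, and it is infinite.
\end{prop}

\begin{proof}
Fix $t$. By (c), the relation $\phi(c,c')=t$ forces $c$ and $c'$ to agree beyond a stage which depends only on $t$, and it determines each of them from the other. Each $\Phi_n$ is locally constant. So this relation is the graph of a homeomorphism between two clopen subsets of $K$, which preserves the product of the uniform measures. Thus $X$ is obtained by gluing countably many copies of $K$ along clopen sets. It is therefore a locally compact Cantor space, and the product measure extends to an invariant Radon measure $\mu$.

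Minimality holds because tail classes are dense in $K$. The restriction to $K$ of an invariant Radon measure is invariant under changes of finitely many digits, which gives uniqueness. Finally, the set $\{c:\ c_j=R_j\text{ for }j<n\}$ has measure $1/N_n$, and by (c) its points do not return to $K$ at times $0<t<Q_n-H_n$. Hence $\mu(X)\ge(Q_n-H_n)/N_n\to\infty$.
\end{proof}

\subsection{Typical points}

Every $x\in X$ can be written $T^tc$ with $c\in K$. The digits of $c$ are determined by $x$ up to finitely many changes, and we call them the digits of $x$. Two points are on the same $T$-orbit if and only if their digits eventually agree. We set
\[
 X_\infty:=\{x\in X:\ \min(c_n,R_n-c_n)\to\infty\}.
\]
This set is invariant. Since $\sum_n n/R_n<\infty$, it is $\mu$-conull by the Borel--Cantelli lemma.

\section{Invariant Radon measures for products of powers}
\label{sec:invariant}

For $e\in\ZZ^d$, we write $T_e:=T^{e_1}\times\dots\times T^{e_d}$ and $\|e\|:=\max_i|e_i|$. For a measure $\sigma$ on $X^d$, we set $\sigma_e(A):=\sigma(T_eA)$. The letter $k$ always denotes a vector of $\ZZ^d$ with \emph{nonzero entries}, and $k^0:=k/\gcd(k_1,\dots,k_d)$. Ergodic measures are understood to be invariant and nonzero.

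\subsection{Basic facts}
\label{sec:basic}

Let $I\subset\{1,\dots,d\}$ be nonempty. A \emph{graph measure} on $X^I$ is the image of $\mu$ under a map $x\mapsto(T^{e_i}x)_{i\in I}$. A \emph{product of graph measures} is a positive multiple of a product of such measures over the blocks of a partition of $\{1,\dots,d\}$. It is Radon and carried by $X_\infty^d$, and it is $T_k$-invariant if and only if $k$ is constant on each block. Up to scaling there are countably many of these measures. They are mutually singular, because almost every point determines the blocks and the differences $e_i-e_j$ inside each block.

A point is \emph{escaping} for a homeomorphism if its two-sided orbit visits each compact set finitely many times. We use the following standard facts about an aperiodic homeomorphism of a locally compact Cantor space (see~\cite{Aaronson} and \cite[Section~1]{Danilenko}).
\begin{enumerate}[(F1)]
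\item Two ergodic Radon measures are either proportional or mutually singular.
\item An ergodic Radon measure is either a multiple of the counting measure on the orbit of an escaping point, or nonatomic and conservative.
\item Every nonzero invariant Radon measure is an integral of ergodic Radon measures.
\end{enumerate}

For $c=(c^1,\dots,c^d)\in K^d$, we write $c_n:=(c^1_n,\dots,c^d_n)\in D_n^d$. For $\tau,h\in\ZZ^d$, we write $\tau\preceq h$ if each $\tau_i$ lies between $0$ and $h_i$, bounds included. This is a partial order.

\begin{definition}
Let $h\in\ZZ^d\setminus\{0\}$, $c\in K^d$ and $n\ge2$. The \emph{line} of $c$ at stage $n$ in direction $h$ is the arithmetic progression
\[
 L_n(h,c):=(c_n+\ZZ h)\cap D_n^d.
\]
A \emph{step} is a pair $(a,a+h)$ of points of the line, and $\ell_n(h,c)$ is the number of steps. If $c'$ is obtained from $c$ by replacing $c_n$ with $c_n+vh\in L_n(h,c)$, then
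\[
 c'=T_{vQ_nh+\tau}\,c
\]
for a unique $\tau\in\ZZ^d$, called the \emph{twist} of this jump.
\end{definition}

The twist of a jump between two points of the line depends on the other digits only through $c_{n-1}$ and $c_{n+1}$. Twists add up along successive jumps. By Lemma~\ref{lemma:cocycle},
\begin{equation}
\label{eq:twist}
 \|\tau-vh/2\|\le3,\qquad\text{and}\qquad \tau\preceq h\ \text{ if }v=1.
\end{equation}
The number of steps cannot decrease when we forget coordinates, or when we replace $h$ by a nonzero $h'\preceq h$. For $x\in X^d$, the sequence $(\ell_n(h,x))_n$ is defined up to finitely many terms, and its tail is invariant under every $T_e$.

\subsection{Dissipative case}

\begin{lemma}
\label{lemma:returns}
The following holds for all $n$ large enough, depending only on $k$. If $c,c'\in K^d$ lie on the same $T_k$-orbit and agree at all stages $>n$, then $c'_j\in L_j(k^0,c)$ for $\sqrt n\le j\le n$.
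\end{lemma}

\begin{proof}
Fix two coordinates $i,i'$, and set
\[
 u_j:=k_{i'}\,(c'_j-c_j)^i-k_i\,(c'_j-c_j)^{i'}\in\ZZ.
\]
We have $|u_j|\le2\|k\|R_j$, and Lemma~\ref{lemma:cocycle}(d) gives $|\sum_{j\le n}(Q_j+\frac12)u_j|\le4n\|k\|$. If $j$ is the last index with $u_j\ne0$, it follows that $Q_j\le2\|k\|H_j+4n\|k\|$. By~\eqref{eq:growth}, this is impossible when $j\ge\sqrt n$ and $n$ is large. So for these $j$, the integer vector $c'_j-c_j$ is proportional to $k$, and hence belongs to $\ZZ k^0$.
\end{proof}

\begin{prop}
\label{prop:escaping}
\leavevmode
\begin{enumerate}[(a)]
\item A point $x\in X^d$ is escaping for $T_k$ if and only if $\ell_n(k^0,x)=0$ for all large $n$.
\item If $c\in K^d$ and $\sup_j\ell_j(k^0,c)<\infty$, then the number of times $t\in[0,Q_n]$ such that $T_{tk}c\in K^d$ is at most $e^{O(n)}$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Suppose that $\ell_n(k^0,x)\ge1$ infinitely often. By~\eqref{eq:twist}, infinitely many of the points $T_{\pm Q_nk^0}x$ lie in a fixed compact set. Replacing $\pm Q_n$ by a nearest multiple of $\gcd(k_1,\dots,k_d)$, we see that $x$ is not escaping.

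Conversely, suppose that $x$ is not escaping. The translates of $K^d$ form an open cover of $X^d$, so for some $e$ the $T_k$-orbit of $T_ex$ contains infinitely many points of $K^d$. Fix one of them, say $c$. The last stages $n$ at which the others differ from $c$ are unbounded. Lemma~\ref{lemma:returns} gives $\ell_n(k^0,c)\ge1$ at all large such stages.

(b) For large $n$ we have $\|k\|Q_n<Q_{n+1}-H_{n+1}$. So the points $T_{tk}c$ to be counted agree with $c$ at all stages $>n$. By Lemma~\ref{lemma:returns}, their number is at most
\[
 \bigl(1+\sup_j\ell_j(k^0,c)\bigr)^n\prod_{j<\sqrt n}|D_j|^d=e^{O(n)}.\qedhere
\]
\end{proof}

For example, $x$ is escaping for $T^{\times d}$ exactly when, at every large stage $n$, one coordinate has digit $0$ and another has digit $R_n$. No minimal model avoids escaping points, by the following elementary observation.

\begin{prop}
\label{prop:unavoidable}
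If $S$ is a minimal homeomorphism of a noncompact locally compact Cantor space $Y$, then $S\times S$ has an escaping point.
\end{prop}

\begin{proof}
Let $U$ be nonempty, compact and open. Suppose that every point of $U$ returns to $U$ at a positive time. The return time is then bounded, so $Y':=\bigcup_{t\ge0}S^tU$ is compact. Thus $\bigcap_{t\ge0}S^tY'$ is a nonempty compact invariant set, which contradicts minimality.

Hence some $y^+\in U$ never returns to $U$. Each compact set is covered by finitely many translates of $U$, so $S^ty^+\to\infty$ as $t\to+\infty$. Likewise there is $y^-$ with $S^ty^-\to\infty$ as $t\to-\infty$. The point $(y^+,y^-)$ is escaping.
\end{proof}

\subsection{Main results}

\begin{theo}
\label{thm:minimal}
Let $d\ge1$, let $k\in\ZZ^d$ have nonzero entries, and let $\sigma$ be an ergodic Radon measure for $T_k$ on $X^d$.
\begin{enumerate}[(a)]
\item If all the $k_i$ are positive, then $\sigma$ is either a product of graph measures, or a multiple of the counting measure on the orbit of an escaping point.
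\item Whatever the signs of the $k_i$, if $\sigma(X^d\setminus X_\infty^d)=0$, then $\sigma$ is a product of graph measures.
\end{enumerate}
Moreover, every $T_k$-invariant product of graph measures, and in particular $\mu^{\otimes d}$, is conservative and ergodic.
\end{theo}

\begin{corollary}
\label{cor:ac}
Every $T_k$-invariant Radon measure on $X^d$ whose marginals are absolutely continuous with respect to $\mu$ is a countable sum of $T_k$-invariant products of graph measures.
\end{corollary}

\begin{theo}
\label{thm:full}
There are a locally compact Cantor space $\hX$, containing $X$ as a dense open subset, and a homeomorphism $\hT$ of $\hX$ extending $T$, with the following properties. The measure $\mu$ is Radon on $\hX$. For every $d\ge1$ and all nonzero integers $k_1,\dots,k_d$, the ergodic Radon measures of $\hT^{k_1}\times\dots\times\hT^{k_d}$ on $\hX^d$ are exactly the products of graph measures such that $k$ is constant on each block. Every invariant Radon measure is a countable sum of these.
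\end{theo}

Both theorems will be deduced from the next statement, whose proof occupies Sections~\ref{sec:combinatorics} to~\ref{sec:end}.

\begin{prop}
\label{prop:core}
Let $\sigma$ be an ergodic Radon measure for $T_k$ on $X^d$. Assume one of the following:
\begin{enumerate}[(I)]
\item all the $k_i$ are positive, and for $\sigma$-almost every $x$ we have $\ell_n(k,x)\ge1$ for infinitely many $n$;
\item for $\sigma$-almost every $x$, we have $\limsup_n\ell_n(k,x)=\infty$.
\end{enumerate}
Then $\sigma$ is a product of graph measures.
\end{prop}

\section{Combinatorics of lines}
\label{sec:combinatorics}

A step of $L_n(h,c)$ is \emph{splitting} if its twist is neither $0$ nor $h$. By Lemma~\ref{lemma:cocycle}(a), this can be seen on the spacer words. During a step, coordinate $i$ \emph{reads} $|h_i|$ consecutive letters of $W_n^\beta$, where $\beta=\chi_{n+1}(c^i_{n+1})$ and the central letter may have been changed. It reads forwards if $h_i>0$, and backwards if $h_i<0$. The step is splitting if and only if both letters $0$ and $1$ are read during it, by the same coordinate or by two different ones.

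\begin{definition}
Let $\theta>0$. A line with $\ell$ steps is \emph{$\theta$-splitting} if $\ell\ge1$ and at least $\theta\ell$ of its steps are splitting. The line $L_n(h,c)$ is \emph{flat} if the nonzero entries of $h$ are all equal to $1$ or all equal to $-1$, and neither $c^i_n$ nor $\chi_{n+1}(c^i_{n+1})$ depends on $i$ in the support of $h$.
\end{definition}

\begin{prop}
\label{prop:splitting}
For each $h\in\ZZ^d\setminus\{0\}$, there is $\theta>0$ such that the following holds for all large $n$ and all $c\in K^d$. Assume that $\ell_n(h,c)\ge200$, or that $\ell_n(h,c)\ge1$ and $h$ has no negative entry. Then $L_n(h,c)$ is flat or $\theta$-splitting.
\end{prop}

In the proof we write $m$, $R$, $\ell$ for $m_n$, $R_n$, $\ell_n(h,c)$. Note that $\ell\le R\le5m$. The line cannot be extended backwards, so some coordinate $i$ starts at distance $<|h_i|$ from an end of $D_n$ and moves away from it. It cannot be extended forwards either, so some coordinate $j$ moves towards an end of $D_n$ and finishes at distance $<|h_j|$ from it.

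\subsection{Long lines}

We first assume that $\ell\ge200$.

\subsubsection*{Case 1: $|h_i|\ge2$ or $|h_j|\ge2$}
Suppose that $|h_i|\ge2$. During the first
\[
 \ell':=\min\bigl(\ell,\lfloor m/|h_i|\rfloor-1\bigr)
\]
steps, coordinate $i$ reads a factor of an end word. By Lemma~\ref{lemma:words}(i), at least $\lfloor\ell'/3\rfloor$ of these steps are splitting. For large $n$, this is at least $\ell/(60\|h\|)$. If $|h_j|\ge2$, we use the last steps in the same way.

\subsubsection*{Case 2: $|h_i|=|h_j|=1$}
Now $i$ starts exactly at an end, and $j$ finishes exactly at an end.

Suppose first that $\ell=R$. Then every coordinate in the support of $h$ has speed $\pm1$ and runs from one end to the other. If they all have the same direction, their digits at stage $n$ are equal. In that case either the line is flat, or one coordinate reads $M_n^0$ while another reads $M_n^1$, which gives $m$ splitting steps. If they do not all have the same direction, we choose $i$ and $j$ again so that $h_i=-h_j$.

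We may therefore assume that either $h_i=-h_j$, or $h_i=h_j$ and $j$ is ahead of $i$ by $s:=R-\ell>0$.

If $h_i=h_j$ and $s\le m/20$, we apply Lemma~\ref{lemma:words}(iii) to the steps during which both coordinates are in the zone $\Theta_n$. This gives at least $m/10$ splitting steps.

In the remaining situations, set $\ell'':=\min(\ell,\lfloor m/20\rfloor)$. For large $n$ we have $\ell''\ge200$ and $\ell''\ge\ell/100$. During the first $\min(\ell,m)$ steps, coordinate $i$ reads a factor of an end word $E$. Among these steps there are $\ell''$ consecutive ones during which $j$ does not read the same zone as $i$ in the same direction. This is clear if $h_i=-h_j$ or $s\ge m$. If $m/20<s<m$, then $\ell>m$, and it holds for the last $s$ of the first $m$ steps.

Cut these $\ell''$ steps into blocks of $24$, discarding the remainder. In all but at most three blocks, $j$ stays inside a single zone. By Lemma~\ref{lemma:words}(ii), what it reads during such a block is not a factor of $E$, so the block contains a splitting step. We obtain at least $\ell''/24-4\ge\ell''/50$ splitting steps.

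\subsection{Short lines}

We now assume that $1\le\ell<200$ and that $h$ has no negative entry. It is enough to find one splitting step. For large $n$, coordinate $i$ stays in the first zone, which begins with $110100$. Coordinate $j$ stays in the last zone, which ends with $11010100$. If $h_i\ge3$ or $h_j\ge3$, every step is splitting by Lemma~\ref{lemma:words}(i). So we assume that $h_i,h_j\in\{1,2\}$.

If $\ell=1$, then $i$ reads $1$, $11$ or $10$, while $j$ reads $0$, $00$ or $10$. The step is splitting.

Let $\ell\ge2$. If $h_i=2$, then in the first two steps $i$ reads $11,01$ or $10,10$. If $h_j=2$, then in the last two steps $j$ reads $01,00$ or $10,10$. In both cases there is a splitting step.

If $h_i=h_j=1$ and no step is splitting, then the prefix and the suffix of length $\ell$ of $W_n^\beta$ coincide. The suffix then begins with $11$, so it begins with a full copy of $P'$. Thus $\ell\ge8$ and the suffix begins with $110101$, whereas the prefix begins with $110100$. This contradiction ends the proof of Proposition~\ref{prop:splitting}.\qed

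\section{Twists and invariance of the measure}
\label{sec:twist}

In this section, $\sigma$ is an ergodic Radon measure for $T_k$. Each $\sigma_e$ is again such a measure. By (F1), it is either singular to $\sigma$, or equal to $\lambda(e)\sigma$ for some $\lambda(e)>0$. The vectors $e$ of the second kind form a subgroup $G$ of $\ZZ^d$, on which $\lambda$ is a homomorphism. Its kernel
\[
 G_1:=\{e\in\ZZ^d:\ \sigma_e=\sigma\}
\]
contains $k$. Our first lemma is an essential value argument.

\begin{lemma}
\label{lemma:essential}
Let $h\in G_1$ and $\tau\in\ZZ^d$. For each $n\ge2$, let $A_n\subset K^d$ and let $\psi_n:A_n\to K^d$ be injective. Assume that:
\begin{itemize}
\item $\psi_n$ changes only the digits at stage $n$;
\item membership in $A_n$ and the new digits depend only on $c_{n-1}$, $c_n$, $c_{n+1}$;
\item for each $c\in A_n$, we have $\psi_n(c)=T_{\tau+vh}\,c$ for some $v\in\ZZ$.
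\end{itemize}
If $\sigma(\limsup_nA_n)>0$, then $\tau\in G$.
\end{lemma}

\begin{proof}
We may restrict all indices to one parity class for which $\sigma(\limsup A_n)$ remains positive. Since $h\in G_1$, every Borel set $E\subset A_n$ satisfies
\begin{equation}
\label{eq:transport}
 \sigma(\psi_nE)=\sigma_\tau(E),\qquad \sigma_{-\tau}(\psi_nE)=\sigma(E).
\end{equation}

Suppose that $\tau\notin G$, so that $\sigma$ is singular to $\sigma_\tau+\sigma_{-\tau}$. Given $\varepsilon>0$, there is a clopen set $C\subset K^d$ with
\[
 \sigma(K^d\setminus C)<\varepsilon,\qquad \sigma_\tau(C)+\sigma_{-\tau}(C)<\varepsilon.
\]
Choose $N$ such that $C$ depends only on the stages $<N$. Let $B_n:=\psi_n(A_n)$, and for $n\ge N$ set
\[
 C_n:=C\setminus\bigcup_{N\le p<n}(A_p\cup B_p),\qquad A'_n:=A_n\cap C_n,\qquad B'_n:=B_n\cap C_n.
\]
Because of the parity restriction, $C_n$ depends only on the stages $<n$. Hence $\psi_n(A'_n)=B'_n$. The sets $A'_n$ are pairwise disjoint, and so are the sets $B'_n$. Together they cover $C\cap\limsup A_n$. By~\eqref{eq:transport},
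\[
 \sigma(\limsup A_n)\le\varepsilon+\sum_n\sigma_{-\tau}(B'_n)+\sum_n\sigma_\tau(A'_n)\le\varepsilon+\sigma_{-\tau}(C)+\sigma_\tau(C)<2\varepsilon.
\]
As $\varepsilon$ is arbitrary, this is a contradiction.
\end{proof}

The next lemma shows that the multiplier $\lambda(\tau)$ is trivial for the twist of a step. This is where the relation $\tau\preceq h$ is essential.

\begin{lemma}
\label{lemma:multiplier}
Let $h\in G_1\setminus\{0\}$. Assume that, on a subset of $K^d$ of positive measure, $\ell_n(h,c)\ge1$ for infinitely many $n$. Then every $\tau\in G$ with $\tau\preceq h$ belongs to $G_1$.
\end{lemma}

\begin{proof}
For $e\ne0$, set $E_n(e):=\{c\in K^d:\ c_n+e\in D_n^d\}$. By~\eqref{eq:twist}, the set $T_{Q_ne}E_n(e)$ is contained in the compact set $K':=\bigcup_{e'\preceq e}T_{-e'}K^d$. If $e\in G$, it follows that
\[
 \lambda(e)^{Q_n}\,\sigma\bigl(E_n(e)\bigr)\le\sigma(K')<\infty.
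\]
So $\sum_n\sigma(E_n(e))<\infty$ whenever $\lambda(e)>1$.

Suppose that $\lambda(\tau)\ne1$. Replacing $\tau$ by $h-\tau$ if necessary, we have $\lambda(\tau-h)=\lambda(\tau)>1$. If $\ell_n(h,c)\ge1$, then $c_n+h$ or $c_n-h$ lies in $D_n^d$. Since $\tau\preceq h$, this gives $c\in E_n(\tau)\cup E_n(\tau-h)$. The Borel--Cantelli lemma now contradicts the assumption.
\end{proof}

\begin{prop}
\label{prop:descent}
Let $h\in G_1\setminus\{0\}$ and $\theta>0$. Assume that, on a subset of $K^d$ of positive measure, $L_n(h,c)$ is $\theta$-splitting for infinitely many $n$. Then $G_1$ contains a vector $\tau\preceq h$ different from $0$ and $h$.
\end{prop}

\begin{proof}
Fix $n$, the digits at stages $n-1$ and $n+1$, and a $\theta$-splitting line at stage $n$. The line has $\ell+1\le2\ell$ points and at least $\theta\ell$ splitting steps. So we can assign to each of its points $a$ a splitting step $(b(a),b(a)+h)$, using each step at most $J:=\lceil2/\theta\rceil$ times. We label $a$ with three data:
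\begin{itemize}
\item an index in $\{1,\dots,J\}$, chosen so that points assigned to the same step have different indices;
\item the class modulo $\ZZ h$ of the twist $\tau'$ of the jump from $a$ to $b(a)$;
\item the twist $\tau$ of the step $(b(a),b(a)+h)$.
\end{itemize}
By~\eqref{eq:twist}, the labels range over a finite set which does not depend on $n$. Hence there is a label for which the sets
\[
 A_n:=\{c\in K^d:\ L_n(h,c)\text{ is $\theta$-splitting and $c_n$ has this label}\}
\]
satisfy $\sigma(\limsup A_n)>0$.

Replacing $c_n$ by $b(c_n)$ is injective on $A_n$, and so is replacing $c_n$ by $b(c_n)+h$. Applied to these two families of maps, Lemma~\ref{lemma:essential} gives $\tau'\in G$ and $\tau'+\tau\in G$. So $\tau\in G$. As the twist of a splitting step, $\tau$ satisfies $\tau\preceq h$ and differs from $0$ and $h$. By Lemma~\ref{lemma:multiplier}, it belongs to $G_1$.
\end{proof}

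\section{End of the proof for the minimal model}
\label{sec:end}

\subsection{Proof of Proposition~\ref{prop:core}}

We argue by induction on $d$. The case $d=1$ is covered by Case~2 below. Since $k^0\preceq k$, Proposition~\ref{prop:escaping}(a) shows that $\sigma$-almost no point is escaping. By (F2), $\sigma$ is conservative. For $i\ne j$, the set of points such that $x_i$ and $x_j$ lie on the same $T$-orbit is invariant, so it is null or conull.

\subsubsection*{Case 1: one of these sets is conull}
We then have $x_j=T^{f(x)}x_i$ almost everywhere, with $f(T_kx)=f(x)+k_j-k_i$. Conservativity forces $k_i=k_j$, and then ergodicity forces $f$ to be constant.

Let $\sigma'$ be the image of $\sigma$ under the projection that forgets coordinate $j$. This projection restricts to a homeomorphism from the closed set $\{x_j=T^fx_i\}$ onto $X^{d-1}$. So $\sigma'$ is Radon and ergodic, and it still satisfies (I) or (II). By induction it is a product of graph measures. So is $\sigma$, with $j$ added to the block of $i$.

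\subsubsection*{Case 2: almost surely, the coordinates lie on distinct orbits}
Replacing $\sigma$ by some $\sigma_e$, we may assume that $\sigma(K^d)>0$. Among the nonzero vectors $h\in G_1$ with $h\preceq k$, choose one which is minimal for $\preceq$. We claim that $h$ has a single nonzero entry, equal to $\pm1$.

Suppose not. Call a stage $n$ \emph{usable} for $c$ if $\ell_n(h,c)\ge1$ under (I), or if $\ell_n(h,c)\ge200$ under (II). Since $\ell_n(h,c)\ge\ell_n(k,c)$, almost every $c\in K^d$ has infinitely many usable stages. Under (I), $h$ has no negative entry. So Proposition~\ref{prop:splitting} applies to all large usable stages.

Consider such a point $c$, with coordinates on distinct orbits, and assume that $L_n(h,c)$ is flat at all large usable stages. Then the nonzero entries of $h$ are all $1$ or all $-1$, and the support of $h$ has at least two elements. If $L_n(h,c)$ is flat, the digits $c^i_{n+1}$, for $i$ in this support, lie in the same half of $D_{n+1}$. Hence $\ell_{n+1}(h,c)\ge2m_{n+1}$, and stage $n+1$ is usable. By induction, the line is flat at \emph{all} large stages. The coordinates in the support of $h$ are then tail equivalent, which is excluded.

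So for almost every $c\in K^d$, the line $L_n(h,c)$ is $\theta$-splitting for infinitely many $n$. Proposition~\ref{prop:descent} contradicts the minimality of $h$, and the claim is proved.

Thus $\sigma$ is invariant under the action of $T$ on a single coordinate, say the first. If $d=1$, Proposition~\ref{prop:X} shows that $\sigma$ is a multiple of $\mu$. If $d\ge2$, let $B\subset X^{d-1}$ be a relatively compact Borel set. The measure $A\mapsto\sigma(A\times B)$ is Radon and $T$-invariant, so it equals $\sigma'(B)\mu$, where $\sigma'(B):=\sigma(K\times B)$. Hence $\sigma=\mu\otimes\sigma'$. The measure $\sigma'$ is Radon, it is invariant and ergodic for $T^{k_2}\times\dots\times T^{k_d}$, and it satisfies (I) or (II). We conclude by induction.\qed

\subsection{Proof of Theorem~\ref{thm:minimal} and Corollary~\ref{cor:ac}}

For $x\in X_\infty^d$ we have $\ell_n(k,x)\to\infty$. So (b) follows from Proposition~\ref{prop:core}(II).

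By (F3) and (b), every $T_k$-invariant Radon measure carried by $X_\infty^d$ is a countable sum of $T_k$-invariant products of graph measures, each of them ergodic. This gives Corollary~\ref{cor:ac}. When the measure is itself a product of graph measures, mutual singularity leaves only one term in the sum, so the measure is ergodic. It is nonatomic, hence conservative by (F2).

We turn to (a). By (F2), we may assume that $\sigma$ is conservative. Then almost no point is escaping, so by Proposition~\ref{prop:escaping}(a), almost every $x$ satisfies $\ell_n(k^0,x)\ge1$ infinitely often. Write $k=gk^0$. The measure
\[
 \overline\sigma:=\sum_{0\le j<g}\sigma_{jk^0}
\]
is Radon, it is invariant and ergodic for $T_{k^0}$, and it satisfies (I) for $k^0$. It is therefore a product of graph measures, and so it is carried by $X_\infty^d$. The same is true of $\sigma\le\overline\sigma$, and (b) applies.\qed

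\subsection{Exponents of both signs}

On $X$, the positivity assumption in Theorem~\ref{thm:minimal}(a) cannot be dropped. The following measure is an analogue of the quasi-graphs of~\cite{Danilenko}.

\begin{example}
\label{ex:swap}
Let $S:=T\times T^{-1}$, and let $Y$ be the set of $y\in K^2$ such that $y_n\in\{(0,1),(1,0)\}$ for all $n$. For tail equivalent sequences with digits in $\{0,1\}$, we have $\phi(c,c')=\sum_n(Q_n+1)(c'_n-c_n)$. So two points of $Y$ are on the same $S$-orbit if and only if they are tail equivalent. The fair Bernoulli measure on $Y$ therefore extends to a nonatomic ergodic $S$-invariant measure on $\bigcup_tS^tY$. This measure gives no mass to $X_\infty^2$.

Let us check that it is Radon. Fix $e\in\ZZ^2$, and suppose that $S^ty=T_ec$ with $y\in Y$ and $c\in K^2$. Given $c$, choose $(t,y)$ so that the last stage $n$ at which $y$ and $c$ differ is as small as possible (with $n=0$ if $y=c$). We have $\phi(y^1,c^1)+\phi(y^2,c^2)=-e_1-e_2$. If $n$ is large in terms of $e$, Lemma~\ref{lemma:cocycle}(d) forces $c^1_n+c^2_n=1$. Replacing $y_n$ by $c_n$ would then decrease $n$. So $n$, and with it $|t|$, is bounded in terms of $e$. Hence $T_eK^2$ has finite measure.
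\end{example}

\section{A model with no exceptional measure}
\label{sec:full}

We now enlarge $X$ so that certain unbounded sets of finite measure become relatively compact. These sets are arranged so that every orbit of every $\hT_k$ visits a product of them very often. There is then no escaping point. Moreover, Hopf's theorem will force frequent returns to $K^d$, and hence long lines.

\subsection{Thin sets}

For $B\subset X$, set $B^{[s]}:=\bigcup_{|t|\le s}T^tB$. We say that $B$ is \emph{thin} if $\mu(B^{[s]})=O(s^\varepsilon)$ for $s\ge1$, for every $\varepsilon>0$. Thin sets have finite measure, and a union of two thin sets is thin.

The set $K$ is thin. Indeed, it is covered by the images under $T^0,\dots,T^{H_n}$ of the set $\{c:\ c_j=0\text{ for }j<n\}$. So $\mu(K^{[Q_n]})\le4Q_n/N_n$, which is $Q_{n-1}^{o(1)}$ by~\eqref{eq:growth}.

If $B$ is a clopen set containing $K$, the function
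\[
 \rho_B(x):=\min\{|t|:\ T^tx\in B\}
\]
is finite and locally constant on $X$.

\begin{lemma}
\label{lemma:thin}
Let $B\supset K$ be a thin clopen set. There are primes $q_n\to\infty$, with $q_n=Q_n^{o(1)}$, such that the set $\{\rho_B\in Z\}$ is thin, where
\[
 Z:=\bigcup_{n\ge1}\bigl(q_n\ZZ\cap(H_n,Q_n]\bigr).
\]
Moreover, each $q_n$ can be chosen outside a prescribed set of primes, provided that the size of these sets is bounded in $n$.
\end{lemma}

\begin{proof}
Let $v_n:=\mu(B^{[2Q_n]})$ and $w_n:=n+\log v_n$. Since $B$ is thin, $w_n=o(\log Q_n)$. By Bertrand's postulate, we can choose primes outside the prescribed sets with
\[
 \log q_n=\sqrt{w_n\log Q_n}+O(1).
\]
Then $q_n=Q_n^{o(1)}$ and $w_n=o(\log q_n)$. In particular $\sum_nv_nq_n^{-\varepsilon}<\infty$ for every $\varepsilon>0$.

For $s\ge1$, moving one unit of time towards a nearest visit to $B$ maps $\{\rho_B=s+1\}$ injectively into $\{\rho_B=s\}$. So $\mu(\rho_B=s)$ is nonincreasing in $s\ge1$. It follows that the set $A_n:=\{\rho_B\in q_n\ZZ\cap(H_n,Q_n]\}$ has measure at most $v_n/q_n$.

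Let $s\ge1$ and $0<\varepsilon\le1$. If $Q_n<s$, then $A_n^{[s]}\subset B^{[2s]}$. Otherwise $A_n^{[s]}\subset B^{[2Q_n]}$, and
\[
 \mu(A_n^{[s]})\le v_n\min(1,3s/q_n)\le v_n(3s/q_n)^\varepsilon.
\]
Summing over $n$, we get
\[
 \mu\bigl(\{\rho_B\in Z\}^{[s]}\bigr)\le\mu(B^{[2s]})+(3s)^\varepsilon\sum_nv_nq_n^{-\varepsilon}=O(s^\varepsilon).\qedhere
\]
\end{proof}

The gaps between consecutive elements of $Z$ tend to infinity, because $q_n\to\infty$ and $H_{n+1}-Q_n\to\infty$.

\subsection{The enlarged space}

Fix a map $\pi:\{1,2,\dots\}\to\{0,1,\dots\}$ which takes each value infinitely often and satisfies $\pi(p)<p$. We define an increasing sequence of thin clopen sets by
\[
 B_0:=K,\qquad B_p:=B_{p-1}\cup\{\rho_{B_{\pi(p)}}\in Z_p\}.
\]
Here $Z_p$ and the primes $q_{p,n}$ are given by Lemma~\ref{lemma:thin} applied to $B_{\pi(p)}$. We require that $q_{p,n}\ne q_{p',n}$ for $1\le p'<p$.

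Let $X^+:=X\cup\{\infty\}$ be the one-point compactification. We embed $X$ in the compact space $X^+\times\{0,1\}^{\NN\times\ZZ}$ by
\[
 x\longmapsto\Bigl(x,\ \bigl(\mathbf 1_{B_p}(T^tx)\bigr)_{p\ge0,\,t\in\ZZ}\Bigr).
\]
Let $\hX$ be the closure of the image, with the point $(\infty,0)$ removed. Let $\hT$ act as $T$ on the first factor, fixing $\infty$, and as the shift on the second.

Since the $B_p$ are clopen, $X$ is identified with the dense open set of points whose first coordinate is not $\infty$. Thus $\hX$ is a locally compact Cantor space, and $\hT$ is a homeomorphism extending $T$. The closure $\hB_p$ of $B_p$ is the set of points whose $(p,0)$ coordinate equals $1$. It is compact and open, and $\hB_0=K$. The translates of the sets $\hB_p$ cover $\hX$. Since $\mu(B_p)<\infty$, the measure $\mu$, extended by zero, is Radon on $\hX$.

For $y\in\hX$, let $p(y)$ be the least $p$ such that the orbit of $y$ meets $\hB_p$. We have $p(y)=0$ if and only if $y\in X$.

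\begin{lemma}
\label{lemma:boundary}
If $y\in\hX\setminus X$, then the orbit of $y$ visits $\hB_{p(y)}$ at most twice.
\end{lemma}

\begin{proof}
Let $p:=p(y)\ge1$, and suppose that there are three visits, at times $t_1<t_2<t_3$. Let $x\in X$ tend to $y$. The orbit of $y$ misses $\hB_{p-1}$. So eventually $T^{t_a}x\in B_p\setminus B_{p-1}$ for $a=1,2,3$, and the three numbers $\rho_{B_{\pi(p)}}(T^{t_a}x)$ belong to $Z_p$. They tend to infinity, and they differ by at most $t_3-t_1$. As the gaps of $Z_p$ tend to infinity, they are eventually equal. But on a time interval containing no visit to a set, the distance to the nearest visit takes each value at most twice.
\end{proof}

In particular $\hT$ is aperiodic. We write $\hT_k:=\hT^{k_1}\times\dots\times\hT^{k_d}$.

\begin{lemma}
\label{lemma:visits}
Let $y=(y_1,\dots,y_d)\in\hX^d$, and let $p_1,\dots,p_d$ be distinct integers with $\pi(p_i)=p(y_i)$. Then the number of times $t\in[0,Q_n]$ such that
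\[
 \hT_k^{\,t}y\in\hB_{p_1}\times\dots\times\hB_{p_d}
\]
is at least $Q_n^{1-o(1)}$.
\end{lemma}

\begin{proof}
There is a constant $C$ such that the following holds for each $i$ and all large $n$. The orbit of $y_i$ visits $\hB_{p(y_i)}$ at some time $|t|\le H_n+C$, and at no time with $H_n+C<|t|<Q_n-H_n-C$. This follows from Lemma~\ref{lemma:cocycle}(c) if $y_i\in X$, and from Lemma~\ref{lemma:boundary} otherwise.

Let $I_n$ be the set of integers between $Q_n/(6\|k\|)$ and $Q_n/(3\|k\|)$. Recall that $H_n=o(Q_n)$. For large $n$ and all $t\in I_n$, the distance from time $k_it$ to the nearest visit of $y_i$ to $\hB_{p(y_i)}$ is therefore of the form $|k_i|t-b_{i,n}$, where $b_{i,n}$ does not depend on $t$. Moreover this distance lies in $(H_n,Q_n]$.

Suppose that this distance is divisible by $q_{p_i,n}$. Then it belongs to $Z_{p_i}$, so all the points of $X$ close enough to $\hT^{k_it}y_i$ lie in $B_{p_i}$. Hence $\hT^{k_it}y_i\in\hB_{p_i}$.

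For large $n$, the primes $q_{p_1,n},\dots,q_{p_d,n}$ are distinct and larger than $\|k\|$. By the Chinese remainder theorem, the $d$ divisibility conditions hold simultaneously for at least
\[
 \Bigl\lfloor\frac{|I_n|}{q_{p_1,n}\cdots q_{p_d,n}}\Bigr\rfloor=Q_n^{1-o(1)}
\]
integers $t\in I_n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:full}}

The $T_k$-invariant products of graph measures are Radon on $\hX^d$, because $\mu$ is Radon on $\hX$. They are ergodic by Theorem~\ref{thm:minimal}.

Conversely, let $\sigma$ be an ergodic Radon measure for $\hT_k$. By Lemma~\ref{lemma:visits} there is no escaping point, so $\sigma$ is conservative by (F2). For $p\ge1$, $u\in\ZZ$ and $1\le i\le d$, consider the set
\[
 \{y\in\hX^d:\ p(y_i)=p,\ \hT^uy_i\in\hB_p\}.
\]
By Lemma~\ref{lemma:boundary}, each orbit visits this set at most twice, so it is $\sigma$-null. These sets cover $\hX^d\setminus X^d$. Hence $\sigma$ is a Radon measure on $X^d$. Replacing it by some $\sigma_e$, which is still Radon on $\hX^d$, we may assume that $\sigma(K^d)>0$.

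Choose distinct $p_1,\dots,p_d$ with $\pi(p_i)=0$, and set $\hB:=\hB_{p_1}\times\dots\times\hB_{p_d}$. This set is compact, so $\sigma(\hB)<\infty$. By Hopf's ratio ergodic theorem~\cite{Aaronson}, for almost every $c\in K^d$,
\[
 \frac{\#\{0\le t\le Q_n:\ T_{tk}c\in\hB\}}{\#\{0\le t\le Q_n:\ T_{tk}c\in K^d\}}\xrightarrow[n\to\infty]{}\frac{\sigma(\hB)}{\sigma(K^d)}<\infty.
\]
By Lemma~\ref{lemma:visits}, the denominator is then at least $Q_n^{1-o(1)}$. Since $\log Q_n$ is of order $n^2$, Proposition~\ref{prop:escaping}(b) shows that $\limsup_n\ell_n(k^0,c)=\infty$.

Writing $k=gk^0$, we have $\ell_n(k,c)\ge\ell_n(k^0,c)/g-2$. So $\limsup_n\ell_n(k,\cdot)=\infty$ almost everywhere on $K^d$, and by ergodicity almost everywhere on $X^d$. Proposition~\ref{prop:core}(II) shows that $\sigma$ is a product of graph measures. The last assertion of the theorem follows from (F3).\qed

\section{Rational ergodicity}
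\label{sec:rational}

For $t\ge1$, set $S_t:=\sum_{0\le s<t}\mathbf 1_K\circ T^s$. To show that $T$ is \emph{rationally ergodic}, it is enough to bound $\int_KS_t^2\,d\mu$ by a constant times $\bigl(\int_KS_t\,d\mu\bigr)^2$. Rational ergodicity implies the existence of a measurable law of large numbers \cite[Theorem~3.3.1]{Aaronson}. This is the additional property needed for the disjointness results of~\cite{sushis}.

\begin{prop}
For every $t\ge1$, we have $\sup_KS_t\le12\int_KS_t\,d\mu$. In particular $T$ is rationally ergodic.
\end{prop}

\begin{proof}
For $t<Q_1=10$, this holds because $1\le S_t\le10$ on $K$. Let $Q_n\le t<Q_{n+1}$, and set $u:=\min(|D_n|,t/Q_n)$. Call \emph{$n$-cluster} a set of $N_n$ points of $K$ having the same digits at all stages $\ge n$.

By Lemma~\ref{lemma:cocycle}(c), points of one orbit which lie in different $n$-clusters are at least $Q_n/2$ apart in time. So a time interval of length $t$ meets at most $3t/Q_n$ of the $n$-clusters, and at most three $(n+1)$-clusters. Hence $S_t\le3uN_n$.

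On the other hand, let $c\in K$. Each $n$-cluster obtained by changing $c_n$ by at most $t/(2Q_n)$ is entirely visited by $c$ during the time interval $(-t,t)$. There are at least $u/2$ such clusters. Since $\mu(K\cap T^sK)$ is even in $s$, we get
\[
 2\int_KS_t\,d\mu\ge\sum_{|s|<t}\mu(K\cap T^{-s}K)\ge\frac{uN_n}{2}.
\]
The two estimates give the result.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aaronson}
J.~Aaronson, \emph{An introduction to infinite ergodic theory}, Mathematical Surveys and Monographs, vol.~50, American Mathematical Society, 1997.

\bibitem{ANSS}
J.~Aaronson, H.~Nakada, O.~Sarig and R.~Solomyak, \emph{Invariant measures and asymptotics for some skew products}, Israel J. Math. \textbf{128} (2002), 93--134.

\bibitem{AFS}
T.~Adams, N.~Friedman and C.~E. Silva, \emph{Rank-one weak mixing for nonsingular transformations}, Israel J. Math. \textbf{102} (1997), 269--281.

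\bibitem{Danilenko}
A.~I. Danilenko, \emph{Infinite measure preserving transformations with Radon MSJ}, Israel J. Math. \textbf{228} (2018), 21--51.

\bibitem{DJRS}
A.~del Junco, M.~Rahe and L.~Swanson, \emph{Chacon's automorphism has minimal self-joinings}, J. Analyse Math. \textbf{37} (1980), 276--284.

\bibitem{sushis}
\'E.~Janvresse, E.~Roy and T.~de la Rue, \emph{Poisson suspensions and SuShis}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{50} (2017), 1301--1334.

\bibitem{ChaconInfinite}
\'E.~Janvresse, E.~Roy and T.~de la Rue, \emph{Invariant measures for Cartesian powers of Chacon infinite transformation}, Israel J. Math. \textbf{224} (2018), 1--37.

\bibitem{nfc}
\'E.~Janvresse, E.~Roy and T.~de la Rue, \emph{Nearly finite Chacon transformation}, Ann. H. Lebesgue \textbf{2} (2019), 369--414; arXiv:1709.04292.

\bibitem{Lothaire}
M.~Lothaire, \emph{Combinatorics on words}, Addison-Wesley, 1983.

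\bibitem{Rudolph}
D.~J. Rudolph, \emph{An example of a measure preserving map with minimal self-joinings, and applications}, J. Analyse Math. \textbf{35} (1979), 97--122.

\bibitem{Sarig}
O.~Sarig, \emph{Invariant Radon measures for horocycle flows on Abelian covers}, Invent. Math. \textbf{157} (2004), 519--551.

\bibitem{Schmidt}
K.~Schmidt, \emph{Cocycles on ergodic transformation groups}, Macmillan Lectures in Mathematics, vol.~1, Macmillan, Delhi, 1977.

\end{thebibliography}

\end{document}
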